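\documentclass[twoside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rema}[Thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Di}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fp}{\mathfrak p}
\newcommand{\mf}{\mathfrak m}
\newcommand{\ac}{\mathbf{ac}}
\newcommand{\mus}{\mu_{\mathbf s}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Scattering beyond the Szeg\H{o} class]{Scattering and travelling waves beyond the Szeg\H{o} class}
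\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Denisov proved that waves in a canonical system scatter along the light cone exactly when the spectral measure $w\,dx+\mus$ is in the Szeg\H{o} class. We determine when they scatter along any trajectory at all. For diagonal systems, that is, for Krein strings, this happens if and only if $\int(1+x^4)^{-1}\log w\,dx>-\infty$. For general systems, including Dirac operators, one explicit scalar quantity must also converge. The logarithmic integrals of all higher even orders receive dynamical characterizations as well.
\end{abstract}

\keywords{Weighted Szeg\H{o} classes, canonical systems, Krein strings, Dirac operators, wave operators}

\maketitle

\section{Introduction}

\subsection{Nonstationary scattering and travelling waves}
Consider the canonical system
\begin{equation}\label{cs}
JX'(\tau)=z\Hh(\tau)X(\tau),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \tau\in\R_+,
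\end{equation}
where $\Hh\ge0$ is real, locally integrable, and has positive trace. We always assume that $\Hh$ is proper in the sense of \cite[Section 2.1]{BD}: its trace is not integrable, it has no unbounded indivisible interval, and it is not a scalar multiple of $\diag(0,1)$ near the origin. The system defines a self-adjoint operator $\Di$ on the subspace $H\subseteq L^2(\Hh)$ of functions that are constant on indivisible intervals. Let $\mu=w\,dx+\mus$ be its spectral measure and let $U_t=e^{it\Di}$. Since $U_{-t}\bar X=\overline{U_tX}$, we only discuss $t\to+\infty$. For $p\ge2$, we write
\[
\mu\in\Sz_p\quad\text{if}\quad\int_\R\frac{\log w(x)}{(1+|x|)^p}\,dx>-\infty .
\]
Thus $\Sz_2$ is the Szeg\H{o} class.

The front of a wave needs the time $T(\tau)=\int_0^\tau\sqrt{\det\Hh}$ to get from $0$ to $\tau$. The main result of Bessonov and Denisov \cite{BD} says that $\mu\in\Sz_2$ if and only if a non-vanishing part of the wave keeps pace with the front, and that the wave operators exist and are complete precisely in this case. It leaves open whether a wave can fall behind its front and still keep its shape. We show that it can, and we find the exact condition.

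\medskip
\noindent{\bf Definition.} A measurable $B\colon\R_+\to\C^2$ is an {\bf amplitude} if its travel time $S_B(\tau)=\int_0^\tau\langle\Hh B,B\rangle$ is finite for all $\tau$ and unbounded. For $g\in L^2(\R)$, put
\[
(V_t^Bg)(\tau)=g(S_B(\tau)-t)\,B(\tau).
\]
A state $X\in H$ is a {\bf travelling wave} with amplitude $B$ and profile $g$ if $\|U_tX-V_t^Bg\|_{L^2(\Hh)}\to0$. If every $g$ is the profile of some state $Wg$, we say that the {\bf wave operator} $W$ exists. It is {\bf complete} if it maps $L^2(\R)$ onto the absolutely continuous subspace $H_\ac$.
\medskip

The modified free dynamics of \cite{BD} corresponds to amplitudes with $S_B=T$, see Remark~\ref{r-old}. We will use a different amplitude. Let $\psi(\cdot,z)\in L^2(\Hh)$ be the Weyl solution of \eqref{cs}, $z\in\C_+$, and set
\begin{equation}\label{defA}
N_r(z)=\Im z\int_r^\infty\langle\Hh\psi,\psi\rangle\,d\tau,\qquad
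A(r)=\frac{-i\,\overline{\psi(r,i)}}{\sqrt{2N_r(i)}},\qquad
\delta(r)=\log\frac{N_r(-1+i)}{N_r(1+i)}.
\end{equation}
Then $A$ is an amplitude with travel time $S(r)=\frac12\log\bigl(N_0(i)/N_r(i)\bigr)$. We write $V_t=V_t^A$.

\begin{Thm}\label{t1}
The following assertions are equivalent.
\begin{itemize}
\item[$(a)$] $\mu\in\Sz_4$ and $\delta(r)$ has a finite limit as $r\to\infty$.
\item[$(b)$] The wave operator $W$ for the amplitude $A$ exists and is complete.
\item[$(c)$] Some nonzero state is a travelling wave with some amplitude $B$.
\end{itemize}
If they hold, then $S_B-S$ has a finite limit for each $B$ as in $(c)$, and
\begin{equation}\label{local}
\lim_{t\to+\infty}\|U_tX-V_tW^{-1}P_\ac X\|_{\{|S-t|\le b\}}=0,\qquad X\in H,\quad b>0 .
\end{equation}
\end{Thm}

The condition on $\delta$ is often automatic.

\begin{Prop}\label{p1}
$(a)$ If $\Hh$ is diagonal, then $\delta=0$.

$(b)$ If $\mu\in\Sz_3$, then $\delta$ has a finite limit. On the other hand, $\delta\to+\infty$ for some $\mu\in\bigcap_{p>3}\Sz_p$.

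$(c)$ The delay $S-T$ is non-decreasing. It is bounded if and only if $\mu\in\Sz_2$.
\end{Prop}

So the Szeg\H{o} condition describes scattering with a bounded delay. For diagonal systems, the threshold for scattering itself is $\Sz_4$.

The necessity of $\Sz_4$ persists if only a part of the wave stays concentrated and nothing is assumed about its shape. The net mass that passes the point $r$ during the time $[-R,R]$ is
\[
\Gamma_{r,R}(X)=\|U_RX\|^2_{[r,\infty)}-\|U_{-R}X\|^2_{[r,\infty)}.
\]
For a continuous function $\ft\colon\R_+\to\R$, thought of as an arrival time, define the {\bf mass of the pulse}
\[
\fp(X,\ft)=\liminf_{R\to\infty}\,\liminf_{r\to\infty}\,\Gamma_{r,R}(U_{\ft(r)}X).
\]
When $X$ has compact support and $\ft=T$, this is the mass that remains near the front, which is the quantity studied in \cite{BD}.

\begin{Thm}\label{t2}
Let $X\in H$ and let $\ft$ be continuous. If $\mu\in\Sz_4$ and the functions $\delta$ and $\ft-S$ are bounded, then $\fp(X,\ft)=\|P_\ac X\|^2$. In all other cases, $\fp(X,\ft)\le0$.
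\end{Thm}

The higher classes describe media whose dispersion can be compensated by a polynomial phase. Let $\mathcal P_k$ be the space of real polynomials of degree at most $2k-2$.

\begin{Thm}\label{t3}
For every integer $k\ge2$, the following assertions are equivalent.
\begin{itemize}
\item[$(a)$] $\mu\in\Sz_{2k}$.
\item[$(b)$] There are a unitary operator $W\colon L^2(\R)\to H_\ac$ and a continuous family $q_t\in\mathcal P_k$, with $q_{t+a}-q_t\to0$ for each $a$, such that
\[
\lim_{t\to+\infty}\|e^{iq_t(\Di)}U_tWg-V_tg\|_{L^2(\Hh)}=0,\qquad g\in L^2(\R).
\]
\item[$(c)$] There are $X\in H$ and a continuous family $p_r\in\mathcal P_k$ such that
\[
\liminf_{R\to\infty}\,\liminf_{r\to\infty}\,\Gamma_{r,R}(e^{ip_r(\Di)}X)>0 .
\]
\end{itemize}
\end{Thm}

Apart from \cite{BD}, the closest work is that of Denisov and Kupin \cite{DK}. For measures on the circle in a polynomially weighted Szeg\H{o} class, they found the asymptotics of orthogonal polynomials and constructed wave operators renormalized by a function of the perturbed operator. The implication $(a)\Rightarrow(b)$ in Theorem~\ref{t3} is the analog of their result for a weight that vanishes at infinity. One dispersionless evolution outside $\Sz_2$, that of the Hermite Jacobi matrix, was described by Yafaev \cite{Ya}. For wave operators of Jacobi matrices within the Szeg\H{o} class, see Denisov and Young \cite{DY}.

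Our main task is to prove the converse implications. The argument in \cite{BD} relies on the absence of any mass ahead of the front, and this is lost for a general trajectory. We replace it by a recurrence argument (Section~\ref{s-nec}) and a rigidity property of zero-free analytic functions (Lemma~\ref{l-rigid}).

\subsection{Dirac equation}
Let $\Di_Q Z=JZ'+QZ$ be the Dirac operator in $L^2(\R_+,\C^2)$ with the boundary condition $Z_2(0)=0$, where $Q\in L^1_{\rm loc}$ is real, symmetric, and traceless. It is equivalent to a canonical system by a pointwise change of the unknown function. Hence the results above hold for $\Di_Q$ verbatim, with $\|\cdot\|^2_{\C^2}$ in place of $\langle\Hh\,\cdot,\cdot\rangle$ and with $T(\tau)=\tau$.

Wave operators for $\Di_Q$ were constructed by Christ and Kiselev \cite{CK} for $Q\in L^p$, $p<2$, by Denisov \cite{De} for $Q\in L^2$, and, in modified form, by Bessonov \cite{Be} for $\mu\in\Sz_2$. In \cite{BD}, the Szeg\H{o} condition is shown to be necessary and sufficient for the amplitudes $B=\gamma\,(1,-i)^t/\sqrt2$, $|\gamma(\tau)|=1$. With general amplitudes, we get the following.

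\begin{Thm}\label{t4}
Let $Q=\left(\begin{smallmatrix}q&0\\0&-q\end{smallmatrix}\right)$ or $Q=\left(\begin{smallmatrix}0&q\\q&0\end{smallmatrix}\right)$. A complete wave operator exists for some amplitude if and only if $\mu\in\Sz_4$. This is the case if $q(\tau)=\tau^{-\beta}\sin\tau^\alpha$ for large $\tau$ and
\[
\alpha>1,\qquad\alpha+\beta\ge1,\qquad2\alpha+\beta>\tfrac52 .
\]
\end{Thm}

For $\alpha>1$, these potentials give Szeg\H{o} measures only when $\alpha+\beta>\frac32$, see \cite[Section 4.4]{BD}.

\subsection{String equation}
Let $[M,L]$ be a proper string with mass distribution $\mf=dM$, string operator $\mathcal S_M$, and spectral measure $\upsilon\,dx+\sigma_{\mathbf s}$, see \cite[Section 3]{BD}. For real $u_0\in\operatorname{dom}\sqrt{\mathcal S_M}$, the solution $u=\cos(t\sqrt{\mathcal S_M})u_0$ has finite energy. Denote the energy of a piece $\Delta$ by
\[
\mathbf E(t,\Delta)=\int_\Delta u_t^2\,d\mf+\int_\Delta u_\xi^2\,d\xi .
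\]
Let $y$ be the positive decreasing (Weyl) solution of $dy'=y\,d\mf$, where $y'$ is the right derivative.

\begin{Thm}\label{t5}
The condition
\begin{equation}\label{szstr}
\int_0^\infty\frac{\log\upsilon(x)}{\sqrt x\,(1+x)^2}\,dx>-\infty
\end{equation}
holds if and only if there are a solution of finite positive energy and a non-decreasing function $s\colon[0,L)\to\R$ such that
\begin{equation}\label{tight}
\lim_{b\to\infty}\limsup_{t\to+\infty}\mathbf E\bigl(t,\{|s-t|>b\}\bigr)=0 .
\end{equation}
In this case, for $s=-\frac12\log(-yy')$, every solution of finite energy with $u_0\in H_\ac(\mathcal S_M)$ satisfies \eqref{tight} and
\begin{equation}\label{dal}
u(\xi,t)=\sqrt{-y(\xi)/y'(\xi)}\;G(s(\xi)-t)+o(1)\quad\text{in }L^2(\mf)
\end{equation}
for some $G\in W^{1,2}(\R)$.
\end{Thm}

The Szeg\H{o} condition for strings has $1+x$ in place of $(1+x)^2$ in \eqref{szstr}.

\begin{Ex}\label{ex}
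Cut $\R_+$ into consecutive cells of lengths $\eps_n$, where $\sum\eps_n^3<\infty$. Let the density be $a>0$ on the first half of each cell and $b>0$ on the second half, $a\ne b$. This string is not in the Szeg\H{o} class \cite[Section 3.4]{BD}, and the wave dies out near the front, whose mean speed is $2/(\sqrt a+\sqrt b)$. Nevertheless, for every $u_0\in H_\ac(\mathcal S_M)$ we have $u(\xi,t)=G(\xi-ct)+o(1)$ with the smaller speed $c=\sqrt{2/(a+b)}$.
\end{Ex}

Canonical systems are treated in Section 2, strings in Section 3, and Dirac operators in Section 4. The Appendix contains the function theory that we need and does not depend on the other sections.

\subsection{Notation}\mbox{}

\noindent$\bullet$ $\|X\|_\Delta=\|\chi_\Delta X\|_{L^2(\Hh)}$. The orthogonal projections onto $H$ and $H_\ac$ are $P_H$ and $P_\ac$.

\noindent$\bullet$ $\hat g(s)=(2\pi)^{-1/2}\int g(x)e^{-isx}dx$, and $\check g$ is the inverse transform. $\PP_\pm$ are the Riesz projections onto $H^2(\C_\pm)$. Weak convergence is denoted by $\rightharpoonup$.

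\noindent$\bullet$ $d\omega=\frac{dx}{\pi(1+x^2)}$, $d\tilde\mu=\frac{d\mu}{\pi(1+x^2)}$, $H^2(\omega)=(z+i)H^2(\C_+)$, and $f^\sharp(z)=\overline{f(\bar z)}$.

\noindent$\bullet$ A Schur function is an analytic function in $\C_+$ with modulus at most $1$. The set of Schur functions vanishing at $i$ is $\mathcal S_0$. By Littlewood's subordination theorem,
\begin{equation}\label{sub}
\{\log(1-\sigma):\sigma\in\mathcal S_0\}\ \text{ is bounded in }H^2(\omega).
\end{equation}

\noindent$\bullet$ $\K(s,z)=\frac{1+sz}{s-z}$, $\K(\infty,z)=z$, and $\K_k=\bigl(\frac{1+z^2}{1+s^2}\bigr)^{k-1}\K$. As a function of $z$, $\K-\K_k$ lies in $\mathcal P_k$ and has coefficients bounded in $s$. In particular, $\K-\K_2=z+\frac{s}{1+s^2}(1+z^2)$.

\section{Canonical Hamiltonian systems}

\subsection{Known results}
For $u,v\in\C^2$, put $\{u,v\}=-i\langle Ju,v\rangle$. If $u$ and $v$ solve \eqref{cs} with parameters $z$ and $\lambda$, then
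\begin{equation}\label{lag}
\{u,v\}'=-i(z-\bar\lambda)\langle\Hh u,v\rangle .
\end{equation}
If $z=\lambda$, then $\det(u,v)=i\{u,\bar v\}$ is constant. Let $\Theta,\Phi$ be the solutions with initial values $(1,0)^t$, $(0,1)^t$. We use the following facts, see \cite[Section 2]{BD} and \cite{Re}.

\smallskip
\noindent(K1) The formula $(\W X)(x)=\pi^{-1/2}\int\langle\Hh X,\Theta(\cdot,x)\rangle\,d\tau$ defines a unitary operator $H\to L^2(\mu)$ that turns $\Di$ into multiplication by $x$. For compactly supported $X\in L^2(\Hh)$, the integral equals $\W P_HX$. If $\phi$ has bounded support, then $\W^{-1}\phi=\pi^{-1/2}\int\phi\,\Theta\,d\mu$.

\smallskip
\noindent(K2) The Weyl function $m$ is a Herglotz function with measure $\mu$, so that $\Im m(x+i0)=w$ a.e. The solution $\psi=\Phi-m\Theta$ lies in $H$, $N_0(z)=\Im m(z)$, and $\W\psi(\cdot,z)=\pi^{-1/2}(z-x)^{-1}$ for $z\notin\R$. For $z\in\C_+$, the disks $\bigl\{\zeta:\{\Phi-\zeta\Theta,\Phi-\zeta\Theta\}(r)\le0\bigr\}$ shrink to $m(z)$ as $r\to\infty$.

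\smallskip
\noindent(K3) $y^{-1}\log\|\Theta(r,iy)\|\to T(r)$ as $y\to+\infty$ (Krein, de Branges).

\smallskip
\noindent(K4) Every measure $\mu$ with $\tilde\mu(\R)<\infty$ that is not discrete is the spectral measure of a proper Hamiltonian (de Branges).

\smallskip
Let $\Sigma=\{x: m(x+i0)\text{ exists and lies in }\C_+\}$. Then $\mus(\Sigma)=0$ and $\Sigma$ carries $w\,dx$.

\subsection{Outgoing and incoming components}
By \eqref{lag} and (K2), we have $\{\psi,\psi\}(r)=-2N_r(z)$. Since $\Hh$ is proper, $N_r(z)>0$. Hence
\[
\{A,A\}=1,\qquad\{\bar A,\bar A\}=-1,\qquad\{A,\bar A\}=0,\qquad\det(A,\bar A)=i .
\]
In particular, $S'>0$ a.e. Define $E_r$, $F_r$, $f_r$ by expanding in this basis:
\begin{equation}\label{frame}
\begin{aligned}
\Theta(r,z)&=\tfrac1{\sqrt2}\bigl(E_r(z)A(r)+E_r^\sharp(z)\bar A(r)\bigr),\\
\psi(r,z)&=-i\sqrt2\,F_r(z)\bigl(\bar A(r)+f_r(z)A(r)\bigr).
\end{aligned}
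\end{equation}
Put $\theta_r=E_r^\sharp/E_r$ and $g_0(s)=\sqrt2e^{-s}\chi_{\R_+}(s)$. Up to a unimodular constant, $E_r$ is the function $\widetilde E_r$ of \cite{Be,BD}. This normalization is a version of the Arov gauge \cite{BLY}.

\begin{Lem}\label{l-frame}
$(a)$ $E_r$ has no zeros in $\overline{\C_+}$, $\theta_r$ is a Schur function, $f_r\in\mathcal S_0$, and
\[
F_rE_r(1-\theta_rf_r)=1,\qquad N_r=|F_r|^2(1-|f_r|^2),\qquad E_r(i)=N_r(i)^{-1/2}.
\]

$(b)$ Almost everywhere on $\R$, $w=|F_r|^2(1-|f_r|^2)$ and $wE_r=\bar F_r+f_rF_r$.

$(c)$ The functions $1/E_r$ are bounded in $H^2(\omega)$, and $|E_r|^{-2}dx\to\mu$ vaguely.

$(d)$ $\W P_HV_{S(r)}g_0=\bar E_r\check g_0$. Consequently, $\int|E_r|^2d\tilde\mu\le1$.

$(e)$ If $r\le r'$, then $F_{r'}/F_r=e^{ih}/(1-\sigma)$, where $\Im h\ge0$ in $\C_+$ and $\sigma\in\mathcal S_0$.
\end{Lem}

\begin{proof}
$(a)$ By \eqref{lag}, $|E_r|^2-|E_r^\sharp|^2=2\{\Theta,\Theta\}\ge0$ in $\overline{\C_+}$, and $\Theta\neq0$. The first two identities restate $\det(\Theta,\psi)=1$ and $\{\psi,\psi\}=-2N_r$. By \eqref{defA}, $f_r(i)=0$ and $F_r(i)=N_r(i)^{1/2}$.

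$(b)$ For real $x$, $\{\psi,\psi\}=-2w$ for all $r$, and $\bar\psi-\psi=2iw\Theta$. Compare the coefficients of $A$ in the last equality.

$(c)$ Put $m^{(r)}=\{\Phi,A\}(r)/\{\Theta,A\}(r)$. The solution $\Phi-m^{(r)}\Theta$ equals $-i\sqrt2\,\bar A/E_r$ at $r$. By \eqref{lag}, $|E_r|^{-2}\le\Im m^{(r)}$ in $\C_+$, with equality on $\R$. Also $m^{(r)}(i)=m(i)$, which gives the first claim. The Herglotz function $m^{(r)}$ is analytic on $\R$, so its measure is $|E_r|^{-2}dx$. By (K2), $m^{(r)}\to m$ in $\C_+$, which gives the second claim.

$(d)$ From (K1), (K2), and \eqref{lag}, we get
\[
\W P_H\bigl(\chi_{[r,\infty)}\psi(\cdot,z)\bigr)(x)=\frac{\{\psi(r,z),\Theta(r,x)\}}{i\sqrt\pi\,(z-x)} .
\]
Now use $V_{S(r)}g_0=-iN_r(i)^{-1/2}\chi_{[r,\infty)}\psi(\cdot,-i)$ and $\check g_0=\pi^{-1/2}(1-ix)^{-1}$.

$(e)$ Let $u$ be the solution with $u(r)=A(r)$, and write $u(r')=aA(r')+b\bar A(r')$. By \eqref{lag}, $|a|^2-|b|^2\ge1$ in $\C_+$. Since $\det(u,\psi)$ is constant, $F_r=F_{r'}(a-bf_{r'})$. Take $e^{ih}=1/a$ and $\sigma=bf_{r'}/a$.
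\end{proof}

The function $1/E_r\in H^2(\omega)$ is analytic and zero-free in $\overline{\C_+}$ and positive at $i$. By (K3), its canonical factorization is
\begin{equation}\label{fact}
\frac1{E_r(z)}=\exp\Bigl(iT(r)z+i\int\K(s,z)\log|E_r(s)|\,d\omega(s)\Bigr).
\end{equation}
At $z=i$, with $s_0=\frac12\log N_0(i)$, this reads
\begin{equation}\label{delay}
S(r)-T(r)=s_0+\int\log|E_r|\,d\omega .
\end{equation}
We will often use that $\log^-|E_r|$ is bounded in $L^2(\omega)$, by Lemma~\ref{l-frame}$(c)$.

\begin{Lem}\label{l-ent}
If $p\ge2$ and $\liminf_{r\to\infty}\int(1+|x|)^{-p}\log^+|E_r|\,dx<\infty$, then $\mu\in\Sz_p$. In particular, $\mu\in\Sz_4$ if $N_r(2i)/N_r(i)^2$ is bounded.
\end{Lem}

\begin{proof}
Along a sequence, $2\log^+|E_r|\,dx$ tends vaguely to a measure $\nu$ with $\int(1+|x|)^{-p}d\nu<\infty$. For a closed interval $I$, Lemma~\ref{l-frame}$(c)$ and Jensen's inequality give $\mu(I)/|I|\ge e^{-\nu(I)/|I|}$. Hence $\log w\ge-d\nu/dx$ a.e., and $\mu\in\Sz_p$. For the second claim, Lemma~\ref{l-frame}$(a)$, the Schwarz lemma, and \eqref{fact} yield
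\[
\log\frac{N_r(2i)}{N_r(i)^2}=12\int\frac{\log|E_r(x)|}{x^2+4}\,d\omega+O(1).\qedhere
\]
\end{proof}

The next lemma uses the comparison of solutions due to Breimesser and Pearson \cite{BP}. Let $\mathcal F$ be the closure of $\{f_r\}_{r\ge0}$ with respect to locally uniform convergence in $\C_+$.

\begin{Lem}\label{l-f}
Convergence in $\mathcal F$ implies convergence in $L^2(\Sigma,\omega)$. Every $f\in\mathcal F$ satisfies $|f|<1$ a.e. on $\Sigma$.
\end{Lem}

\begin{proof}
By a diagonal argument, it suffices to consider sequences $f_{r_n}\to f$. Fix $\eps>0$. Split $\Sigma$ into countably many sets $\Delta$, on each of which $|m-m_0|\le\eps|m-\bar m_0|$ for some constant $m_0\in\C_+$. Fix $\Delta$ and put $u=\Phi-\bar m_0\Theta$. Then $\{u,u\}>0$ for $z\in\overline{\C_+}$, so $u(r_n)$ is a multiple of $A+b_n\bar A$, where $b_n$ is a Schur function. Computing $|\det(u,\bar\psi)/\det(u,\psi)|$ at $r_n$ and at $0$, we find
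\[
\Bigl|\frac{\bar f_{r_n}-b_n}{1-b_nf_{r_n}}\Bigr|=\Bigl|\frac{m-m_0}{m-\bar m_0}\Bigr|\quad\text{on }\Sigma .
\]
Thus $|\bar f_{r_n}-b_n|\le2\eps$ on $\Delta$. Along any subsequence with $b_n\to b$ in $\C_+$, the boundary values converge weakly. So $|\bar f-b|\le2\eps$ on $\Delta$, and $(f_{r_n}-f)(b_n-b)\rightharpoonup0$. On $\Delta$, this product differs from $|f_{r_n}-f|^2$ by at most $8\eps$. Hence $\limsup\int_\Delta|f_{r_n}-f|^2d\omega\le8\eps\,\omega(\Delta)$. Sum over $\Delta$ and let $\eps\to0$.

By Lemma~\ref{l-frame} and \eqref{sub}, the functions $\log^+\bigl(w/(1-|f_r|^2)\bigr)=2\log^+|F_r|$ are bounded in $L^1(\Sigma,\omega)$. Fatou's lemma gives the second claim.
\end{proof}

\subsection{Long-time asymptotics in the weighted Szeg\H{o} classes}
Let $k\ge2$ and $\mu\in\Sz_{2k}$. For $t=S(r)$, define
\[
q_t(z)=\int(\K-\K_k-z)\log|E_r|\,d\omega,\qquad
D(z)=\exp\Bigl(-is_0z-\frac i2\int\K_k\log w\,d\omega\Bigr),
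\]
where the integration is in $s$. Then $q_t\in\mathcal P_k$, $q_t(i)=0$, and $|D|^2=w$ a.e. By \eqref{fact} and \eqref{delay},
\begin{equation}\label{ratio}
e^{i(tz+q_t(z))}E_r(z)D(z)=\exp\Bigl(-\frac i2\int\K_k\log(|E_r|^2w)\,d\omega\Bigr).
\end{equation}

\begin{Lem}\label{l-asym}
The family $q_t$ is continuous. As $t=S(r)\to\infty$, we have $q_{t+a}-q_t\to0$ for each $a$, and
\begin{gather}
\int\bigl|e^{i(tx+q_t)}E_rD-1\bigr|^2d\omega+\int\frac{|E_r|^2}{1+x^2}\,d\mus\to0,\label{as1}\\
N_r(z)=\bigl|D(z)e^{i(tz+q_t(z))}\bigr|^2(1+o(1)),\qquad z\in\C_+ .\label{as2}
\end{gather}
Moreover, for every $p\ge2$ with $\mu\in\Sz_p$,
\begin{equation}\label{as3}
\int(1+|x|)^{-p}\,\bigl|\log(|E_r|^2w)\bigr|\,dx\to0 .
\end{equation}
\end{Lem}

\begin{proof}
We start with Rakhmanov's argument \cite{Ra}. For continuous compactly supported $\phi\ge0$, H\"older's inequality gives
\[
\int(\phi w)^{1/4}d\omega\le\Bigl(\int|E_r|\sqrt w\,d\omega\Bigr)^{1/2}\Bigl(\int\phi|E_r|^{-2}d\omega\Bigr)^{1/4}.
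\]
Let $r\to\infty$, and then let $\phi\to\chi_\Sigma/w$ in $L^1(\tilde\mu)$. Since $w>0$ a.e., we get $\liminf\int|E_r|\sqrt w\,d\omega\ge1$. Together with Lemma~\ref{l-frame}$(d)$, this shows that $|E_r|\sqrt w\to1$ in $L^2(\omega)$ and that the second term in \eqref{as1} tends to zero. Next,
\[
\bigl|\log(|E_r|^2w)\bigr|\le\log^+(|E_r|^2w)+2\log^-|E_r|+\log^-w .
\]
The first two terms on the right are bounded in $L^2(\omega)$, so \eqref{as3} follows by uniform integrability. By \eqref{as3} with $p=2k$, the function \eqref{ratio} tends to $1$ in $\C_+$. By Kolmogorov's weak type estimate, it also tends to $1$ in measure on $\R$. Its modulus tends to $1$ in $L^2(\omega)$, so \eqref{as1} holds.

Following Khrushchev \cite{Kh}, integrate the identity $1-|f_r|^2=|E_r|^2w\,|1-\theta_rf_r|^2$ against $\omega$. Since $f_r(i)=0$, we obtain $1-\int|f_r|^2d\omega=1+\int|f_r|^2d\omega+o(1)$. Hence $f_r\to0$, and \eqref{as2} follows from Lemma~\ref{l-frame}$(a)$. By \eqref{frame},
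\[
-\partial_r\log N_r(z)=2\Im z\,\frac{\langle\Hh(\bar A+f_rA),\bar A+f_rA\rangle}{1-|f_r|^2}=2\Im z\cdot S'(r)(1+o(1)).
\]
Comparing this with \eqref{as2}, we see that $\Im(q_{t+a}-q_t)\to0$ in $\C_+$. These polynomials vanish at $i$, so they tend to zero.

Finally, $\log|E_r(x)|$ is continuous in $r$, the negative parts are uniformly integrable, and $\int\log|E_r|\,d\omega$ is continuous by \eqref{delay}. By Scheff\'e's lemma, $r\mapsto\log|E_r|$ is continuous in $L^1(\omega)$. So $q_t$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}, $(a)\Rightarrow(b)\Rightarrow(c)$]
Define the unitary operator $W\colon L^2(\R)\to H_\ac$ by $\W Wg=\chi_\Sigma\,\check g/\bar D$. By Lemma~\ref{l-frame}$(d)$ and \eqref{as1},
\[
\bigl(e^{iq_t(\Di)}U_tWg_0,\,V_tg_0\bigr)=\int e^{i(tx+q_t)}E_rD\,d\omega\to1 .
\]
Both vectors have norm one, so $(b)$ holds for $g_0$. For $g=g_0(\cdot-a)$, we have $V_tg=V_{t+a}g_0$ and $Wg=U_aWg_0$. Since $q_{t+a}-q_t\to0$, $(b)$ holds for $g$ as well. These translates span $L^2(\R)$ because $\check g_0$ has no zeros, and $\|V_t\|\le1$. This proves $(b)$.

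Given $(b)$, put $p_r(x)=S(r)x+q_{S(r)}(x)$. Then $U_{\pm R}e^{ip_r(\Di)}Wg=V_{S(r)\pm R}\,g+o(1)$. Hence $\Gamma_{r,R}(e^{ip_r(\Di)}Wg)\to\int_{-R}^R|g|^2$, which gives $(c)$.
\end{proof}

\subsection{The flux}
Suppose that $\phi=\W X$ has bounded support. Write $\|U_tX\|^2_{[0,r]}$ as a double integral by (K1), differentiate in $t$, and use \eqref{lag} and \eqref{frame}. The result is
\begin{equation}\label{flux}
\frac d{dt}\|U_tX\|^2_{[r,\infty)}=\frac1{2\pi}\Bigl|\int e^{itx}\phi E_r\,d\mu\Bigr|^2-\frac1{2\pi}\Bigl|\int e^{itx}\phi\bar E_r\,d\mu\Bigr|^2 .
\end{equation}
In the next lemma, $\mu$ is arbitrary. The treatment of $\mus$ is modelled on the coincidence of past and future wave operators on the singular spectrum for rank two commutators \cite{Be2}.

\begin{Lem}\label{l-flux}
Let $K\subseteq\Sigma$ be bounded, $r_n\to\infty$, and let $p_n$ be real polynomials. If $e^{-ip_n}F_{r_n}/|F_{r_n}|\rightharpoonup0$ in $L^2(K)$, then for all $X\in H$,
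\[
\liminf_{R\to\infty}\,\liminf_{n\to\infty}\,\Gamma_{r_n,R}(e^{ip_n(\Di)}X)\le\int_{\Sigma\setminus K}|\W X|^2d\mu .
\]
\end{Lem}

\begin{proof}
Passing to a subsequence can only increase the left-hand side. So we may assume that
\[
e^{ip_n}E_{r_n}\rightharpoonup e_1,\qquad e^{ip_n}\bar E_{r_n}\rightharpoonup e_2\qquad\text{in }L^2(\tilde\mu),
\]
that $e^{\mp ip_n}F_{r_n}/|F_{r_n}|\rightharpoonup v_\mp$ in $L^2(\Sigma,\omega)$, and, by Lemma~\ref{l-f}, that $f_{r_n}\to f$ a.e. on $\Sigma$, where $|f|<1$. If $\phi=\W X$ has bounded support, \eqref{flux} shows that $\Gamma_{r_n,R}(e^{ip_n(\Di)}X)$ tends to
\[
\Gamma_R(\phi)=\frac1{2\pi}\int_{-R}^R\Bigl(\Bigl|\int e^{itx}\phi e_1\,d\mu\Bigr|^2-\Bigl|\int e^{itx}\phi e_2\,d\mu\Bigr|^2\Bigr)dt .
\]
All these Hermitian forms have norm at most one, so the convergence extends to every $\phi\in L^2(\mu)$. For $\phi$ with bounded support, the Abel mean $\Gamma^y=y\int_0^\infty e^{-yR}\,\Gamma_R\,dR$ equals
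\[
\Gamma^y(\phi)=\iint P_y(x-x')\bigl[e_1(x)\overline{e_1(x')}-e_2(x)\overline{e_2(x')}\bigr]\phi(x)\overline{\phi(x')}\,d\mu(x)\,d\mu(x'),
\]
where $P_y$ is the Poisson kernel. Let $\Gamma^0$ be a limit point of $\Gamma^y$, $y\to0$, in the weak operator topology. It vanishes on pairs of functions with disjoint compact supports. Hence $\Gamma^0(\phi)=\int\gamma|\phi|^2d\mu$ for a bounded real function $\gamma$. Since $\liminf_R\Gamma_R(\phi)\le\Gamma^0(\phi)$, it suffices to show that $\gamma\le\chi_{\Sigma\setminus K}$ $\mu$-a.e.

Put $\rho^2=w/(1-|f|^2)$ on $\Sigma$. By Egorov's theorem, $\Sigma$ is exhausted by bounded sets on which $w$ is bounded, $\sup|f|<1$, and $f_{r_n}\to f$ uniformly. On such a set, Lemma~\ref{l-frame}$(b)$ gives
\[
we_1=\rho(\bar v_-+fv_+),\qquad we_2=\rho(v_++\bar f\bar v_-).
\]
Plancherel's theorem, applied to bounded $\phi$ supported there, yields
\[
\gamma=w(|e_1|^2-|e_2|^2)=|v_-|^2-|v_+|^2\le\chi_{\Sigma\setminus K}\quad\text{a.e. on }\Sigma .
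\]

Now let $\Delta$ be a bounded set of Lebesgue measure zero. Suppose that $e_1\ne0$ and $|e_2|\le c|e_1|$ on $\Delta$, where $c<1$. Take $\phi=\chi_\Delta\bar e_1/|e_1|$ and $\kappa=\chi_\Delta|e_1|\mu$. Then
\[
\Gamma^y(\phi)\ge(1-c^2)\iint P_y(x-x')\,d\kappa\,d\kappa\longrightarrow(1-c^2)\|\hat\kappa\|_2^2 .
\]
The left-hand side is bounded and $\kappa$ is singular, so $\kappa=0$. The same argument applies with $e_1$ and $e_2$ interchanged. Thus $|e_1|=|e_2|$ $\mus$-a.e. For an arbitrary bounded null set $\Delta$, we can therefore choose $\phi$ with $|\phi|=\chi_\Delta$ and $\phi e_2=\overline{\phi e_1}$. The substitution $t\mapsto-t$ shows that $\Gamma_R(\phi)=0$ for all $R$. So $\int_\Delta\gamma\,d\mu=0$, and $\gamma=0$ $\mus$-a.e.
\end{proof}

\subsection{Dynamical characterization of the weighted Szeg\H{o} classes}\label{s-nec}
Fix $k\ge2$ and a continuous family $p_r\in\mathcal P_k$. Put
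\[
G_r=e^{-ip_r}F_r/F_0,\qquad[G]=\max_{|z-i|\le1/2}\bigl|\log|G(z)|\bigr| .
\]
By Lemma~\ref{l-frame}$(e)$, the functions $G_r$ and $G_{r'}/G_r$, $r\le r'$, belong to the class $\E_k$ of Section~\ref{a1}. Its subsets $\E_k(L)=\{G:[G]\le L\}$ are compact.

The idea of the next proof is that the mass lost far behind a pulse can only grow. For a recurrent limit object it must be constant, and then the pulse has to return to its original shape, which Lemma~\ref{l-rigid} forbids. This scheme is in the spirit of the compactness and rigidity method of Kenig and Merle \cite{KM}.

\begin{Prop}\label{p-rec}
Suppose that $[G_r]\to\infty$. Then for every bounded $K\subseteq\Sigma$ there is a sequence $r\to\infty$ along which $G_r/|G_r|\rightharpoonup0$ in $L^2(K)$.
\end{Prop}

\begin{proof}
\emph{Step 1: a recurrent limit.} Let $r_0=0$, and let $r_{j+1}$ be the largest $r$ with $[G_r/G_{r_j}]\le1$. Since $G_r$ is continuous in $r$, we have
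\[
r_j\uparrow\infty,\qquad[G_{r_{j+1}}/G_{r_j}]=1,\qquad[G_{r_{j'}}/G_{r_j}]\ge1\quad(j'>j).
\]
Put $v_j=\chi_KG_{r_j}/|G_{r_j}|$ and $a_{j,R}=\int_R^\infty|\hat v_j|^2$. The points
\[
\mathbf x_j=\bigl(v_j,\ f_{r_j},\ G_{r_{j+1}}/G_{r_j},\ (a_{j,R})_{R\in\mathbb N}\bigr)
\]
lie in the compact metrizable space
\[
\{v\in L^2(K):|v|\le1\}\times\mathcal F\times\E_k(1)\times[0,|K|]^{\mathbb N},
\]
where the first factor has the weak topology. Consider all two-sided sequences $(\mathbf x^l)_{l\in\mathbb Z}$ of the form $\mathbf x^l=\lim_n\mathbf x_{j_n+l}$, where $j_n\to\infty$. They form a nonempty compact shift-invariant set. Choose a point of a minimal closed invariant subset, together with a sequence $j_n$ that produces it. Write
\[
\mathbf x^l=(v^l,f^l,\Lambda^l,(a^l_R)).
\]
By minimality, this point is the limit of its shifts by $l_i$ along some sequence $l_i\to+\infty$, and also along some sequence $l_i\to-\infty$. It suffices to prove that $v^0=0$.

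\smallskip
\emph{Step 2: no mass is lost.} For $l<l'$, the function $\Lambda^{l,l'}=\Lambda^l\cdots\Lambda^{l'-1}$ is the limit of the quotients $G_{r_{j_n+l'}}/G_{r_{j_n+l}}\in\E_k(l'-l)$. Hence
\begin{equation}\label{sep}
\Lambda^{l,l'}\in\E_k,\qquad[\Lambda^{l,l'}]\ge1 .
\end{equation}
By Lemmas~\ref{l-frame}$(b)$ and \ref{l-f}, the moduli of these quotients tend in measure on $K$ to
\[
\rho^{l,l'}=\bigl((1-|f^l|^2)/(1-|f^{l'}|^2)\bigr)^{1/2}.
\]
By Lemma~\ref{l-causal}, the sequence $v_{j_n+l'}\bar v_{j_n+l}$ is causal, with weak limit $b^{l,l'}=\Lambda^{l,l'}/\rho^{l,l'}$ on $K$. In particular, $|b^{l,l'}|\le1$.

Since $K$ is bounded, $\hat v_{j_n+l}\to\hat v^l$ pointwise and boundedly. So for every $R$,
\[
\lim_n\|\PP_+(v_{j_n+l}-v^l)\|_2^2=a^l_R-\int_R^\infty|\hat v^l|^2 .
\]
Call this number $\ell^l$. Letting $R\to\infty$, we see that $\ell^l=\inf_Ra_R^l$. Thus $\ell^l$ is an upper semicontinuous function of $\mathbf x^l$. By Lemma~\ref{l-lyap},
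\[
\bigl\|v^l-\overline{b^{l,l'}}\,v^{l'}\bigr\|_2^2\le\ell^{l'}-\ell^l .
\]
So $\ell^l$ is non-decreasing in $l$. Recurrence along $l_i\to+\infty$ gives $\ell^l\ge\limsup_i\ell^{l+l_i}$. Hence $\ell^l$ is constant, and
\begin{equation}\label{cons}
v^l=\overline{b^{l,l'}}\,v^{l'},\qquad l<l' .
\end{equation}

\smallskip
\emph{Step 3: rigidity.} Now use recurrence along $l_i\downarrow-\infty$. We have $v^{l_i}\rightharpoonup v^0$, and $|v^{l_i}|\le|v^0|$ by \eqref{cons}. So $v^{l_i}\to v^0$ in norm. By \eqref{cons}, $b^{l_i,0}\to1$ in measure on $K_0=\{v^0\ne0\}$. Also $f^{l_i}\to f^0$ in $\mathcal F$, so $\rho^{l_i,0}\to1$ in measure by Lemma~\ref{l-f}. Therefore $\Lambda^{l_i,0}\to1$ in measure on $K_0$.

If $|K_0|>0$, Lemma~\ref{l-rigid} shows that $[\Lambda^{l_i,0}]$ is bounded. Then a subsequence of $\Lambda^{l_i,0}$ converges in $\E_k$. This contradicts \eqref{sep}, because $\Lambda^{l_{i'},0}/\Lambda^{l_i,0}=\Lambda^{l_{i'},l_i}$ for $i'>i$. Hence $v^0=0$.
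\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}, $(c)\Rightarrow(a)$]
Suppose that $[G_r]\to\infty$. By Proposition~\ref{p-rec} and Lemma~\ref{l-flux}, the quantity in $(c)$ is at most $\int_{\Sigma\setminus K}|\W X|^2d\mu$ for every bounded $K\subseteq\Sigma$. This contradicts $(c)$. So $[G_r]$ is bounded along a sequence $r\to\infty$. For these $r$, write $G_r=e^{ih_r}/(1-\sigma_r)$ as in Section~\ref{a1}. By \eqref{Mnorm} and \eqref{bdry}, the integrals $\int(1+x^2)^{-k}\Im h_r\,dx$ are bounded, and $\Im h_r\ge0$ on $\R$. By Lemma~\ref{l-frame}$(a)$,
\[
|E_r|=|E_0|\,\frac{|1-\theta_0f_0|\,|1-\sigma_r|}{|1-\theta_rf_r|}\,e^{\Im h_r}\quad\text{a.e. on }\R,
\]
where $E_0$ is a constant. Now \eqref{sub} and Lemma~\ref{l-ent} give $\mu\in\Sz_{2k}$.
\end{proof}

\subsection{Pulses and wave operators}
Let $\mu\in\Sz_4$ and $k=2$. Then $q_{S(r)}(z)=c(r)(1+z^2)$, and \eqref{as2} gives
\begin{equation}\label{cdelta}
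c(r)=\int\frac{s\log|E_r(s)|}{1+s^2}\,d\omega,\qquad\delta(r)=8c(r)+\mathrm{const}+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
If $\mu\notin\Sz_4$, apply Theorem~\ref{t3} with $p_r(x)=\ft(r)x$. Let $\mu\in\Sz_4$. Put $b=\ft-S$, $\phi=\W X$, and
\[
\Psi_{b,c}(t)=\frac1{\sqrt{2\pi}}\int e^{i(t+b)x-ic(1+x^2)}\phi\bar D\,dx .
\]
By Plancherel's theorem, $\|\Psi_{b,c}\|_2=\|P_\ac X\|$. Assume first that $\phi$ has bounded support. By \eqref{as1}, at the time $\ft(r)+t$ the right-hand side of \eqref{flux} equals
\[
|\Psi_{b(r),c(r)}(t)|^2-\frac1{2\pi}\Bigl|\int e^{i(t+b(r)+2S(r))x+ic(r)(1+x^2)}\phi D\,dx\Bigr|^2+o(1),
\]
uniformly in $t$. Hence, for $t_1<t_2$,
\begin{equation}\label{pass}
\|U_{\ft(r)+t_2}X\|^2_{[r,\infty)}-\|U_{\ft(r)+t_1}X\|^2_{[r,\infty)}\le\int_{t_1}^{t_2}|\Psi_{b(r),c(r)}|^2dt+o(1).
\end{equation}
If $b$ and $c$ are bounded, the Riemann--Lebesgue lemma shows that \eqref{pass} is an equality. Both statements extend to all $X$ by density.

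If $b$ and $c$ are bounded, the functions $\Psi_{b(r),c(r)}$ form a precompact set in $L^2(\R)$, so $\fp(X,\ft)=\|P_\ac X\|^2$. Otherwise, $|b|+|c|\to\infty$ along a sequence. Along it, $e^{ibx-icx^2}\to0$ in the weak-star topology of $L^\infty$, by van der Corput's lemma. So the right-hand side of \eqref{pass} tends to zero, and $\fp(X,\ft)\le0$. It remains to use \eqref{cdelta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $(a)$ holds, then $c(r)\to c_\infty$. Multiplying the operator from Theorem~\ref{t3} by $e^{ic_\infty(1+\Di^2)}$, we get $(b)$. Clearly, $(b)$ implies $(c)$.

Assume $(c)$ and take $\ft=S_B$. For a travelling wave with amplitude $B$ and profile $g$, the left-hand side of \eqref{pass} tends to $\int_{t_1}^{t_2}|g(-t)|^2dt$. So $\fp(X,\ft)=\|g\|_2^2=\|X\|^2>0$. By Theorem~\ref{t2}, $\mu\in\Sz_4$, the functions $b$ and $c$ are bounded, and $X\in H_\ac$. The travelling waves with amplitude $B$ form a closed subspace invariant under all $U_t$. Hence it contains $\W^{-1}(\chi_\Delta L^2(\mu))$ for some bounded $\Delta\subseteq\Sigma$ with $|\Delta|>0$.

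Let $(b_0,c_0)$ and $(b_1,c_1)$ be limit points of $(b(r),c(r))$. Equality in \eqref{pass} gives $|\Psi_{b_0,c_0}|=|\Psi_{b_1,c_1}|$ for every state in that subspace. Choose the state with $\phi\bar D=\chi_\Delta e^{-ib_0x+ic_0(1+x^2)}$, and put $\varphi(x)=(b_1-b_0)x-(c_1-c_0)(1+x^2)$. Then the Fourier transforms of $\chi_\Delta$ and $\chi_\Delta e^{i\varphi}$ have equal moduli, that is,
\[
\int_{\Delta\cap(\Delta-h)}e^{i(\varphi(x+h)-\varphi(x))}dx=|\Delta\cap(\Delta-h)|,\qquad h\in\R .
\]
For every small $h$, it follows that $\varphi(x+h)-\varphi(x)\in2\pi\mathbb Z$ on a set of positive measure. This forces $c_1=c_0$ and then $b_1=b_0$. So $c$ and $S_B-S$ converge, and $(a)$ holds.

It suffices to check \eqref{local} for singular $X$ such that $\phi$ has bounded support. For these, (K1), \eqref{frame}, and \eqref{as1} give, uniformly in $t$,
\[
\langle\Hh U_tX,U_tX\rangle(\tau)\le\frac2\pi S'(\tau)\Bigl(\int|\phi E_\tau|\,d\mus\Bigr)^2=o(S'(\tau)),\qquad\tau\to\infty .\qedhere
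\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p1}]
$(a)$ For diagonal $\Hh$, we have $\psi(\cdot,-\bar z)=\diag(-1,1)\overline{\psi(\cdot,z)}$.

$(b)$ The first claim follows from \eqref{cdelta} and \eqref{as3} with $p=3$. For the second, use (K4) with $\mus=0$, $w=1$ on $(-\infty,0)$, and $w=e^{-x^2}$ on $\R_+$. The functions $\log^-|E_r|$ and $\chi_{(-\infty,0)}\log^+|E_r|$ are bounded in $L^2(\omega)$. On $\R_+$, $\log^+|E_r|\to x^2/2$ in measure. By Fatou's lemma, $c(r)\to+\infty$.

$(c)$ Write $A=a_1+ia_2$ with real vectors $a_j$. Then $|\det(a_1,a_2)|=\frac12$, so $S'=\langle\Hh a_1,a_1\rangle+\langle\Hh a_2,a_2\rangle\ge\sqrt{\det\Hh}$. The rest follows from \eqref{delay}, Lemma~\ref{l-ent}, and \eqref{as3} with $p=2$.
\end{proof}

\begin{Rema}\label{r-old}
Let $e=(1,-i)^t/\sqrt2$ and $\Hh_{\mathfrak n}=\Hh/\sqrt{\det\Hh}$. The amplitudes of \cite{BD} are $B=\gamma\Hh_{\mathfrak n}^{-1/2}e$, where $|\gamma|=1$ and $B=0$ on $\{\det\Hh=0\}$. They satisfy $S_B=T$, so a nonzero travelling wave with such an amplitude forces $\mu\in\Sz_2$. Conversely, write $\Hh_{\mathfrak n}^{1/2}A=ae+b\bar e$, so that $|a|^2-|b|^2=1$, and take $\gamma=a/|a|$. Then $\langle\Hh(A-B),A-B\rangle\le S'-T'$. If $\mu\in\Sz_2$, the right-hand side has a finite integral $d$, and $V_tg-V_t^Bg(\cdot+d)\to0$, first for continuous compactly supported $g$ and then for all $g$. This recovers the wave operators of \cite{BD}.
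\end{Rema}

\section{Krein strings}

\subsection{Wave equation for Krein strings}
We recall the correspondence from \cite[Sections 3.2, 3.3]{BD}. A proper string is described by a proper Hamiltonian $\Hh=\diag(h_1,h_2)$. The map $\xi(\tau)=\int_0^\tau h_2$ sends $h_1d\tau$ to $\mf$, and $w(x)=\pi|x|\upsilon(x^2)$. Thus \eqref{szstr} means that $\mu\in\Sz_4$. For $X=(u_0\circ\xi,0)^t$, we have
\[
(u(\xi(\tau),t),0)^t=\cos(t\Di)X=\Re U_tX .
\]
Since $\Di$ anticommutes with $\diag(1,-1)$, it follows that $U_t\Di X=(-iu_t,u_\xi)^t$. Hence
\begin{equation}\label{energy}
\mathbf E(t,\Delta)=\|U_t\Di X\|^2_{\xi^{-1}(\Delta)} .
\end{equation}
For $\kappa>0$, we have $\psi(\cdot,i\kappa)=(-iy_1,y_2)^t$ with positive $y_1,y_2$, and
\begin{equation}\label{yy}
y_1'=-\kappa h_2y_2,\qquad y_2'=-\kappa h_1y_1,\qquad N_\tau(i\kappa)=y_1y_2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t5}]
Assume \eqref{tight}. For some $b$ and all large $t$, the interval $[t-b,t+b]$ meets the range of $s$. So the monotone function $s\circ\xi$ tends to infinity and has bounded jumps. It is therefore at a bounded distance from a continuous function $\ft$. By \eqref{tight} and \eqref{energy}, $\fp(\Di X,\ft)=\|\Di X\|^2>0$. Theorem~\ref{t2} gives $\mu\in\Sz_4$.

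Conversely, let $\mu\in\Sz_4$. By Theorem~\ref{t1} and Proposition~\ref{p1}$(a)$, $W$ exists and is complete. Take $\kappa=1$ in \eqref{yy}. The first component of $A$ is $A_1=\sqrt{y_1/(2y_2)}$, and $S=s_0-\frac12\log(y_1y_2)$. With a suitable normalization of $y$, we have $y_1=y\circ\xi$. We also have $y_2=-y'\circ\xi$, except on the indivisible intervals $I$ that correspond to atoms of $\mf$. On such an interval, this equality holds at the right endpoint, and $A_1$ is a constant multiple of $e^S$.

We claim that $|S(I)|\to0$ as $I$ moves to infinity. Otherwise, $S(I_n)\supseteq(t_n,t_n+2\eps)$ with $t_n\to\infty$. The vectors $V_{t_n}\chi_{[0,\eps]}$ and $V_{t_n}\chi_{[\eps,2\eps]}$ are orthogonal, have norm $\sqrt\eps$, and are supported on $I_n$. Their distance to $H$ tends to zero. This is impossible, because $\chi_{I_n}H$ is one-dimensional.

Thus $S-s\circ\xi\to s_0$. For $X\in H_\ac\cap\operatorname{dom}\Di$, the state $\Di X$ is a travelling wave, and \eqref{tight} follows from \eqref{energy}. Further, $g=\Re W^{-1}X$ lies in $W^{1,2}(\R)$, and $u=A_1\,g(S-t)+o(1)$. On each $I$, replace $A_1\,g(S-t)$ by its value at the right endpoint. The intervals with $|S(I)|\le\eps$ contribute an error of norm at most
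\[
\Bigl\|\sup_{0\le h\le\eps}|g-e^hg(\cdot+h)|\Bigr\|_2\lesssim\eps\|g\|_{W^{1,2}} .
\]
The remaining finitely many intervals contribute $o(1)$. This proves \eqref{dal} with $G=g(\cdot+s_0)/\sqrt2$.
\end{proof}

\subsection{Examples}
Eckhardt and Kostenko \cite{EK} showed that the absolutely continuous spectrum of a string is essentially supported on $\R_+$ if $M$ is an $L^2$-perturbation of an increasing linear function. For bounded densities, we can describe the dynamics of such strings.

\begin{Prop}\label{p-hom}
Let $L=\infty$ and $\mf=\rho\,d\xi$, where $\rho^{\pm1}\in L^\infty$. Suppose that $\beta(\xi)=M(\xi)-\rho_0\xi-c$ lies in $L^2(\R_+)$ for some constants $\rho_0>0$ and $c$. Then $N_r(2i)/N_r(i)^2$ is bounded, so \eqref{szstr} holds. For every $u_0\in H_\ac(\mathcal S_M)$, there is $G\in L^2(\R)$ such that $u=G(\sqrt{\rho_0}\,\xi-t)+o(1)$ in $L^2(\mf)$.
\end{Prop}

\begin{proof}
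After a change of variable, $\Hh=\diag(\rho,1)$ and $\tau=\xi$. By \eqref{yy}, the function $\zeta=y_2/y_1>0$ solves $\zeta'=\kappa(\zeta^2-\rho)$. It is bounded, since otherwise it would blow up. The function $\beta$ is Lipschitz, so it tends to zero. Thus $\eta=\zeta-\sqrt{\rho_0}+\kappa\beta$ is a bounded solution of
\[
\eta'=\kappa(\zeta^2-\rho_0)=\kappa(\zeta+\sqrt{\rho_0})(\eta-\kappa\beta).
\]
Hence $|\eta(\xi)|\lesssim\int_\xi^\infty e^{-\kappa\sqrt{\rho_0}(s-\xi)}|\beta(s)|\,ds$. So $\eta$ and $\zeta-\sqrt{\rho_0}$ lie in $L^2$ and tend to zero. Since
\[
2\sqrt{\rho_0}\,(\zeta-\sqrt{\rho_0})=\eta'/\kappa-(\zeta-\sqrt{\rho_0})^2,
\]
the integral $\int_0^\infty(\zeta-\sqrt{\rho_0})$ converges. As $y_1'=-\kappa\zeta y_1$, we obtain
\[
\log N_\xi(i\kappa)=-2\kappa\sqrt{\rho_0}\,\xi+c_\kappa+o(1).
\]
Take $\kappa=1,2$ and apply Lemma~\ref{l-ent}. Finally, $A(\xi)$ and $S(\xi)-\sqrt{\rho_0}\,\xi$ have finite limits, so the last claim follows from Theorem~\ref{t1}.
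\end{proof}

In Example~\ref{ex}, take $\rho_0=(a+b)/2$ and $c=0$. Then $|\beta|\lesssim\eps_n$ on the $n$-th cell, so $\beta\in L^2$.

\section{Dirac operators}

\subsection{Reduction to a canonical system}
Let $J\Xi'+Q\Xi=0$ and $\Xi(0)=I$. The map $X\mapsto\Xi X$ is a unitary equivalence between the canonical system with $\Hh=\Xi^*\Xi$ and $\Di_Q$, and the spectral measures coincide \cite[Section 4.2]{BD}. This map sends amplitudes to amplitudes and preserves their travel times.

\subsection{Wigner--von Neumann potentials}

\begin{proof}[Proof of Theorem~\ref{t4}]
Put $g(\tau)=\int_0^\tau q$. For anti-diagonal $Q$, we have $\Hh=\diag(e^{-2g},e^{2g})$. For diagonal $Q$, $\Hh$ is conjugate to this matrix by a constant rotation. Such a conjugation multiplies $N_r(z)$ by a factor independent of $r$. So $\delta$ is constant in both cases, and Theorem~\ref{t1} gives the first claim.

For the second claim, by Lemma~\ref{l-ent} it suffices to bound $N_r(2i)/N_r(i)^2$ for $\Hh=\diag(e^{-2g},e^{2g})$. Put $x=\tau^\alpha$ and $\gamma=(\alpha+\beta-1)/\alpha\ge0$. Integration by parts gives
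\[
g=g_\infty+\tilde g,\qquad\tilde g=-\alpha^{-1}x^{-\gamma}\cos x+O(x^{-\gamma-1}),
\]
with a constant $g_\infty$. The corresponding string has $d\xi=e^{2g}d\tau$ and density $\rho=e^{-4g}$, so $\rho^{\pm1}\in L^\infty$. With $\rho_0=e^{-4g_\infty}$,
\[
M-\rho_0\xi=-2e^{-2g_\infty}\int_0^\tau\sinh2\tilde g\,d\tau .
\]
Here $d\tau=\alpha^{-1}x^{1/\alpha-1}dx$. The main term of $\tilde g$ produces an alternating series with decreasing terms, and the error term is absolutely integrable. So the integral converges, and its tail is $O(x^{-\gamma+1/\alpha-1})=O(\tau^{2-2\alpha-\beta})$. This is square integrable when $2\alpha+\beta>\frac52$, and Proposition~\ref{p-hom} applies.
\end{proof}

\section{Appendix}

\subsection{A class of zero-free functions}\label{a1}
Fix $k\ge2$. Let $\mathcal N_k$ consist of the functions
\[
h(z)=q(z)+(1+z^2)^{k-1}\int_{\R\cup\{\infty\}}\K(s,z)\,d\lambda(s),\qquad z\in\C_+,
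\]
where $q\in\mathcal P_k$ and $\lambda$ is a finite non-negative measure. The pair $(q,\lambda)$ is determined by $h$, and
\begin{equation}\label{bdry}
\Im h(x)=\pi(1+x^2)^k\,\frac{d\lambda}{dx}\quad\text{a.e. on }\R .
\end{equation}
By the properties of $\K-\K_k$, every Herglotz function lies in $\mathcal N_k$. Let $M(h)$ be the total mass of $\lambda$ plus the sum of the moduli of the coefficients of $q-q(0)$. The set $\{M(h)=1,\ q(0)=0\}$ is compact for locally uniform convergence and contains no real constants. Hence $M(h)\sim\max_{|z-i|\le1/2}|\Im h|$. Put
\[
\E_k=\Bigl\{G=\frac{e^{ih}}{1-\sigma}:\ h\in\mathcal N_k,\ \sigma\in\mathcal S_0\Bigr\}.
\]
By the Schwarz lemma,
\begin{equation}\label{Mnorm}
1+[G]\sim1+M(h).
\end{equation}
Only $q(0)$ modulo $2\pi$ matters, so each set $\E_k(L)=\{G\in\E_k:[G]\le L\}$ is compact.

For a bounded open interval $I$, put $d\nu=\chi_I(1+s^2)^kd\lambda$. Then
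\begin{equation}\label{loc}
h=C\nu+\varphi,\qquad C\nu(z)=\int\frac{d\nu(s)}{s-z},
\end{equation}
where $\varphi$ is analytic in $\C_+\cup I\cup\C_-$ and real on $I$. On compact subsets of this domain, $|\varphi-q(0)|\lesssim M(h)$.

\subsection{A rigidity lemma}
The next lemma is a version of the Khinchin--Ostrowski theorem that allows unbounded polynomial phases. It is related to Horowitz's theorem \cite{Ho} that the non-constant Taylor coefficients of zero-free functions in the unit ball of $H^\infty$ stay away from the unit circle. Step 2 is the classical estimate for the Marcinkiewicz integral \cite[Chapter I]{St}.

\begin{Lem}\label{l-rigid}
If $G_n\in\E_k$ and $G_n\to1$ in measure on a set of positive measure, then $\sup_n[G_n]<\infty$.
\end{Lem}

\begin{proof}
Write $G_n=e^{ih_n}/(1-\sigma_n)$ with $q_n(0)\in[0,2\pi]$, and suppose that $M_n=M(h_n)\to\infty$ along a subsequence. By Egorov's theorem, we may assume that $G_n\to1$ uniformly on a compact set $K$ with $|K|>0$. Take $I\supset K$ and write $h_n=C\nu_n+\varphi_n$ as in \eqref{loc}. Passing to a subsequence, we have $\tilde\nu_n=\nu_n/M_n\to\nu$ weakly on $\bar I$, $\varphi_n/M_n\to\varphi$, and $h_n/M_n\to h=C\nu+\varphi$, where $M(h)=1$. We will show that $h$ is a real constant, which is a contradiction. Put $\kappa=-\varphi'$ on $K$.

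\smallskip
\emph{Step 1: blow-up.} Let $x$ be a density point of $K$. Consider the Schur functions
\[
u_n(\zeta)=e^{i\varphi_n(x)}e^{iC\nu_n(x+\zeta/M_n)},\qquad s_n(\zeta)=\sigma_n(x+\zeta/M_n).
\]
We have $G_n(x+\zeta/M_n)\to1$ in $\omega$-measure and $\varphi_n(x+\zeta/M_n)-\varphi_n(x)\to-\kappa(x)\zeta$. So the uniformly bounded analytic functions
\[
e^{i|\kappa(x)|\zeta}\bigl(u_n(\zeta)-(1-s_n(\zeta))e^{i\kappa(x)\zeta}\bigr)
\]
tend to zero in measure on $\R$, and hence at each point $\zeta=iL$, $L>0$. By \eqref{sub}, $\log|1-\sigma_n(\cdot+iy)|$ is bounded in $L^2(K)$ uniformly in $n$ and $y\in(0,1]$. We may therefore take logarithms and conclude that
\[
\Im C\nu_n(x+iL/M_n)+\log|1-\sigma_n(x+iL/M_n)|-\kappa(x)L\to0
\]
in measure on $K$. Choose $L_n\to\infty$ so slowly that this remains true for $L=L_n$ and $L=2L_n$, and that $y_n=L_n/M_n\to0$. Dividing by $L$, we get
\begin{equation}\label{two}
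\int\frac{d\tilde\nu_n(s)}{(s-x)^2+y_n^2}\to\kappa(x),\qquad\int\frac{d\tilde\nu_n(s)}{(s-x)^2+4y_n^2}\to\kappa(x)
\end{equation}
in measure on $K$. After passing to a subsequence and to a smaller compact set $K$ of positive measure, the convergence is uniform. The first relation in \eqref{two} and the difference of the two relations give, for $x\in K$,
\begin{equation}\label{growth}
\tilde\nu_n[x-\varrho,x+\varrho]\lesssim\varrho^2\quad(\varrho\ge y_n),\qquad\tilde\nu_n[x-2y_n,x+2y_n]\le\eps_ny_n^2,
\end{equation}
where $\eps_n\to0$. In particular, $\nu(K)=0$.

\smallskip
\emph{Step 2: the mass near $K$ is negligible.} Put $d(s)=\dist(s,K)$. Then
\[
\int_K\frac{dx}{(s-x)^2+y_n^2}\le\min\Bigl(\frac\pi{y_n},\frac2{d(s)}\Bigr).
\]
The set $\{d\le y_n\}$ is covered by $O(1/y_n)$ intervals $[x-2y_n,x+2y_n]$ with $x\in K$. So its $\tilde\nu_n$-measure is $O(\eps_ny_n)$. Fix $\eta>0$. Decompose $\R\setminus K$ into Whitney intervals $\Delta$, with $|\Delta|\le\dist(\Delta,K)\le4|\Delta|$. If $\Delta$ meets $\{y_n<d\le\eta\}$, then $\Delta\subseteq\{0<d\le2\eta\}$, and $\tilde\nu_n(\Delta)\lesssim|\Delta|^2$ by \eqref{growth}. Therefore
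\[
\int_K\int_{\{d\le\eta\}}\frac{d\tilde\nu_n(s)}{(s-x)^2+y_n^2}\,dx\lesssim\eps_n+|\{0<d\le2\eta\}| .
\]
Let $\chi_\eta$ be continuous, equal to $0$ on $\{d\le\eta/2\}$ and to $1$ on $\{d\ge\eta\}$, and increasing as $\eta\downarrow0$. By \eqref{two} and the last estimate,
\[
\int_K\Bigl|\kappa(x)-\int\frac{\chi_\eta\,d\nu}{(s-x)^2}\Bigr|\,dx\lesssim|\{0<d\le2\eta\}| .
\]
Letting $\eta\to0$, we obtain $\int(s-x)^{-2}d\nu(s)=\kappa(x)<\infty$ for a.e. $x\in K$.

\smallskip
\emph{Step 3.} At such points, dominated convergence shows that $h'=(C\nu)'+\varphi'$ and $\Im h$ have non-tangential limit zero. By the Luzin--Privalov uniqueness theorem, $h'=0$. So $h$ is a real constant.
\end{proof}

\subsection{Causal sequences}
If $u_n\rightharpoonup0$ is bounded in $L^2(\R)\cap L^4(\R)$ and $\phi\in L^4(\R)$, then
\begin{equation}\label{comm}
\|\PP_\pm(\phi u_n)-\phi\,\PP_\pm u_n\|_2\to0 .
\end{equation}
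Indeed, for $\phi\in C_c^\infty$ the commutator is a Hilbert--Schmidt operator. The general case follows by approximation, since $\PP_\pm$ are bounded in $L^4$.

Let $K$ be a bounded set. Functions on $K$ are extended by zero. We call a uniformly bounded sequence $b_n\rightharpoonup b$ on $K$ {\bf causal} if $\|\PP_-(b_n-b)\|_2\to0$.

\begin{Lem}\label{l-causal}
Let $G_n\to G$ in $\E_k(L)$, and let $|G_n|\to\rho$ in measure on $K$, where $0<\rho<\infty$. Then $b_n=\chi_KG_n/|G_n|$ is causal, with weak limit $\chi_KG/\rho$.
\end{Lem}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence, and after removing from $K$ a set of arbitrarily small measure. So we may assume that $\rho^{\pm1}$ are bounded, $|G_n|\to\rho$ uniformly on $K$, and $b_n\rightharpoonup b$. By \eqref{loc}, we may also assume that $G_n=e^{i\varphi_n}\beta_n/(1-\sigma_n)$, where $\varphi_n\to\varphi$ uniformly on $K$ and the Schur functions $\beta_n,\sigma_n$ tend to $\beta,\sigma$ in $\C_+$. For $\eps>0$, put
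\[
b_n^\eps=\chi_K\frac{e^{i\varphi}}\rho\cdot\frac{\beta_n}{1+\eps-\sigma_n}.
\]
The last factors are bounded in $H^\infty$ and converge in $\C_+$. After division by $x+i$, they converge weakly in $H^2(\C_+)$. By \eqref{comm}, $b_n^\eps$ is causal. Its weak limit $b^\eps$ is given by the same formula with $\beta$ and $\sigma$, and $b^\eps\to G/\rho$ a.e. on $K$ as $\eps\to0$. Moreover,
\[
b_n^\eps=b_n(1+o(1))\Bigl(1-\frac\eps{1+\eps-\sigma_n}\Bigr),\qquad\int\Bigl|\frac\eps{1+\eps-\sigma_n}\Bigr|^2d\omega\le\frac\eps{2+\eps},
\]
where the inequality follows from subordination. So $\limsup_n\|b_n^\eps-b_n\|_2\lesssim\sqrt\eps$. Letting $\eps\to0$ proves both claims.
\end{proof}

\begin{Lem}\label{l-lyap}
Let $|u_n|=|b_n|=\chi_K$ and $u_n'=b_nu_n$. Suppose that $b_n\rightharpoonup b$ is causal, $u_n\rightharpoonup u$, $u_n'\rightharpoonup u'$, and
\[
\|\PP_+(u_n-u)\|_2^2\to\ell,\qquad\|\PP_+(u_n'-u')\|_2^2\to\ell' .
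\]
Then $\|u-\bar bu'\|_2^2\le\ell'-\ell$.
\end{Lem}

\begin{proof}
Put $y_n=u+\PP_-(u_n-u)$ and $y_n'=u'+\eta_n$, where $\eta_n=\PP_-(u_n'-u')$. The sequences $u_n-y_n$ and $u_n'-y_n'$ are weakly null and orthogonal to $H^2(\C_-)$. So $\|y_n\|_2^2\to|K|-\ell$ and $\|y_n'\|_2^2\to|K|-\ell'$.

By causality, $\bar b_n=\bar b+\beta_n+o(1)$ in $L^2$, where $\beta_n=\PP_-(\bar b_n-\bar b)$. The error is bounded in $L^8$, so it tends to zero in $L^4$. The functions $\beta_n$ and $\eta_n$ are bounded in $H^4(\C_-)$ and weakly null. Hence $\beta_n\eta_n$ is weakly null in $H^2(\C_-)$. Applying \eqref{comm} to $\bar b\eta_n$ and $u'\beta_n$, we obtain
\[
\bar b_ny_n'=\bar bu'+\zeta_n+o(1)\ \text{ in }L^2,\qquad\zeta_n\in H^2(\C_-),\quad\zeta_n\rightharpoonup0 .
\]
Consequently,
\[
(y_n,\bar b_ny_n')=(u_n,\bar b_ny_n')+o(1)=(u_n',y_n')+o(1)=\|y_n'\|_2^2+o(1).
\]
It follows that $\|y_n-\bar b_ny_n'\|_2^2\le\|y_n\|_2^2-\|y_n'\|_2^2+o(1)=\ell'-\ell+o(1)$. Since $y_n-\bar b_ny_n'\rightharpoonup u-\bar bu'$, the lemma follows.
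\end{proof}

\begin{thebibliography}{99}

\bibitem{Be2} R. Bessonov, \emph{The past and future wave operators on the singular spectrum}, Zap. Nauchn. Sem. POMI 389 (2011).

\bibitem{Be} R. Bessonov, \emph{Szeg\H{o} condition and scattering for one-dimensional Dirac operators}, Constr. Approx. 51 (2020).

\bibitem{BD} R. Bessonov, S. Denisov, \emph{Szeg\H{o} condition, scattering, and vibration of Krein strings}, arXiv:2203.07132.

\bibitem{BLY} R. Bessonov, M. Luki\'c, P. Yuditskii, \emph{Reflectionless canonical systems, I. Arov gauge and right limits}, Integral Equations Operator Theory 94 (2022).

\bibitem{BP} S. Breimesser, D. Pearson, \emph{Asymptotic value distribution for solutions of the Schr\"odinger equation}, Math. Phys. Anal. Geom. 3 (2000).

\bibitem{CK} M. Christ, A. Kiselev, \emph{Scattering and wave operators for one-dimensional Schr\"odinger operators with slowly decaying nonsmooth potentials}, Geom. Funct. Anal. 12 (2002).

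\bibitem{De} S. Denisov, \emph{On the existence of wave operators for some Dirac operators with square summable potential}, Geom. Funct. Anal. 14 (2004).

\bibitem{DK} S. Denisov, S. Kupin, \emph{Asymptotics of the orthogonal polynomials for the Szeg\H{o} class with a polynomial weight}, J. Approx. Theory 139 (2006); announced in arXiv:math/0403472.

\bibitem{DY} S. Denisov, G. Young, \emph{Wave operators for Jacobi matrices}, arXiv:2604.18442.

\bibitem{EK} J. Eckhardt, A. Kostenko, \emph{On the absolutely continuous spectrum of generalized indefinite strings}, arXiv:1902.07898.

\bibitem{Ho} C. Horowitz, \emph{Coefficients of nonvanishing functions in $H^\infty$}, Israel J. Math. 30 (1978).

\bibitem{KM} C. Kenig, F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).

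\bibitem{Kh} S. Khrushchev, \emph{Schur's algorithm, orthogonal polynomials, and convergence of Wall's continued fractions in $L^2(\mathbb T)$}, J. Approx. Theory 108 (2001).

\bibitem{Ra} E. Rakhmanov, \emph{On asymptotic properties of polynomials orthogonal on the circle with weights not satisfying Szeg\H{o}'s condition}, Math. USSR-Sb. 58 (1987).

\bibitem{Re} C. Remling, \emph{Spectral Theory of Canonical Systems}, De Gruyter, 2018.

\bibitem{St} E. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Ya} D. Yafaev, \emph{Scattering theory for Laguerre operators}, arXiv:2007.08418.

\end{thebibliography}

\end{document}
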